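\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\DD{\mathbb{D}}
\newcommand\DP{\mathbb{DP}}
\newcommand\Fc{\mathcal{F}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exple}{Example}

\begin{document}

\title{Toric Einstein submanifolds of para-K\"ahler space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, in every dimension, the toric para-K\"ahler-Einstein metrics
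induced by a finite dimensional para-complex projective space. They are
products of para-complex projective spaces. This solves a problem of Manno
and Salis. The result follows from a description of all Laurent polynomials,
and more generally all exponential sums, whose logarithmic gradient map is
unramified. No assumption is made on the coefficients or on the Newton
polytope.
\end{abstract}

\section{Introduction}

A para-K\"ahler manifold of dimension $2n$ has local real coordinates
$(\xi,\eta)\in\RR^n\times\RR^n$ in which its metric is
$$
g=\sum_{i,j}\Phi_{\xi_i\eta_j}\,d\xi_i\,d\eta_j,
\qquad \det(\Phi_{\xi_i\eta_j})\neq0 .
$$
The potential $\Phi$ is determined up to the addition of a function of $\xi$
and a function of $\eta$. The metric is Einstein if and only if, for some
$\lambda\in\RR$,
\begin{equation}\label{eq:einstein}
\partial_{\xi_k}\partial_{\eta_l}
\bigl(\log|\det(\Phi_{\xi_i\eta_j})|+\lambda\Phi\bigr)=0
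\qquad\mbox{for all }k,l.
\end{equation}
Up to a constant factor on the metric, a para-K\"ahler space form is locally
isomorphic to the flat space $\DD^N$, with potential $\sum\xi_i\eta_i$, or to
the para-complex projective space $(\DP^N,g_N)$, with potential
$\log(1+\sum\xi_i\eta_i)$. A \emph{para-K\"ahler immersion} is a smooth
isometric immersion of the form $(\xi,\eta)\mapsto(u(\xi),v(\eta))$. A metric
defined near the origin is called \emph{toric} if it has a potential
$$
\Phi=\phi(\xi_1\eta_1,\dots,\xi_n\eta_n),
$$
with $\phi$ smooth. We work with germs at the origin, and we prove the
following classification.

\begin{theo}\label{th:main}
Let $g$ be a toric para-K\"ahler-Einstein metric of dimension $2n$.
\begin{enumerate}
\item The metric $g$ has a para-K\"ahler immersion into some $\DP^N$ if and
only if it is locally isomorphic to
$$
(\DP^{n_1},m_1g_{n_1})\times\cdots\times(\DP^{n_s},m_sg_{n_s}),
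$$
where the $m_k$ are positive integers and $(n_k+1)/m_k$ does not depend on
$k$. The least possible $N$ is then $\prod_k\binom{n_k+m_k}{n_k}-1$.
\item The metric $g$ has a para-K\"ahler immersion into some $\DD^N$ if and
only if it is flat.
\end{enumerate}
\end{theo}

The second assertion is elementary and is included for completeness.

\medskip

The study of Einstein submanifolds of complex space forms goes back to Calabi
\cite{Cal} and Chern \cite{Che}. Manno and Salis \cite{MS:para} raised the
classification problem in para-K\"ahler geometry, and obtained a list of toric
examples. To our knowledge, the toric classification in arbitrary dimension
was open.

More is known for positive definite metrics. Compact K\"ahler-Einstein
submanifolds of $\CC\mathbb P^N$ are conjectured to be homogeneous. This is
proved by Caib\u ar-Loi \cite{CL} for surfaces and by Lee \cite{Lee} for
threefolds. For toric manifolds, it is proved in low dimension by
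Arezzo-Loi-Zuddas \cite{ALZ} and Manno-Salis \cite{MS:toric}, in the centrally
symmetric case by Di~Scala-Sombra \cite{DS}, and in general by Huang
\cite{Hua}. Germs with a Killing field are reduced to the compact case by
Salis \cite{Sal}. We do not settle the homogeneity conjecture here. Its
para-K\"ahler analogue is false, see Example~\ref{ex:nontoric}.

In both geometries, the toric problem leads to a Monge-Amp\`ere equation for a
polynomial. For a compact K\"ahler manifold, this polynomial has positive
coefficients and its Newton polytope is that of a smooth toric variety.
Neither property is given in the para-K\"ahler case. We therefore treat the
equation for arbitrary coefficients and exponents.

\medskip

For $a\in\CC^n$, let $e^a$ denote the function $t\mapsto\exp\langle
a,t\rangle$ on $\CC^n$. An \emph{exponential sum} is a finite sum
$f=\sum_{a\in A}c_ae^a$, with $c_a\in\CC^*$. The set $A$ is its support. For
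$f\neq0$, we set
$$
\mu_f=\nabla\log f,\qquad J(f)=\det\Hess\log f,\qquad \Delta(f)=f^{n+1}J(f).
$$
Thus $J(f)$ is the Jacobian of $\mu_f$, and $\Delta(f)$ is an exponential sum
(see \eqref{eq:CB}). We call $f$ \emph{unramified} if $\Delta(f)$ divides a
power of $f$ in the ring of exponential sums. In particular, $\Delta(f)$ is
then nonzero. For Laurent polynomials, this divisibility is the generalized
Einstein condition of \cite{DS}.

\begin{theo}\label{th:exp}
An exponential sum $f$ on $\CC^n$ is unramified if and only if
\begin{equation}\label{eq:split}
f=c\,e^{a}\prod_{k=1}^s\Bigl(1+\sum_{j\in I_k}c_je^{b_j}\Bigr)^{m_k},
\end{equation}
where $(b_1,\dots,b_n)$ is a basis of $\CC^n$, the sets $I_k$ form a partition
of $\{1,\dots,n\}$, the $m_k$ are positive integers, $a\in\CC^n$ and
$c,c_j\in\CC^*$.
\end{theo}

The proof has two ingredients. The absence of ramification determines the
divisor of $J(f)$. This divisor then forces equality in a classical inequality
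on the centroid of a convex body. We use none of the classification results
quoted above.

\section{Some consequences of Theorem~\ref{th:exp}}\label{sec:cons}

We regard a Laurent polynomial $f$ in $x_1,\dots,x_n$ as an exponential sum by
setting $x_i=e^{t_i}$. Gradients and Hessians are then taken with respect to
the operators $\theta_i=x_i\partial/\partial x_i$. We write $U_f$ for the
complement of $\{f=0\}$ in $(\CC^*)^n$. By the Nullstellensatz, $f$ is
unramified if and only if $\mu_f:U_f\to\CC^n$ is \'etale. The two corollaries
below are proved in Section~\ref{sec:proofs}.

\subsection{A Jacobian property}

An \'etale polynomial gradient map of $\CC^n$ need not be injective
\cite{MY}. Logarithmic gradient maps on a torus behave differently.

\begin{coro}\label{cor:jac}
Let $f$ be a Laurent polynomial such that the differences of its exponents
generate $\ZZ^n$. If $\mu_f:U_f\to\CC^n$ is \'etale, then it is an isomorphism
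onto the complement of the complex hyperplanes spanned by the facets of the
Newton polytope of $f$.
\end{coro}

\subsection{Rotation invariant K\"ahler metrics}

A real function defined near $0\in\CC^n$ has \emph{finite rank} if it is a
finite sum $\sum\pm|h_k|^2$ with $h_k$ holomorphic.

\begin{coro}\label{cor:kahler}
Let $g$ be a K\"ahler-Einstein metric of any signature near $0\in\CC^n$, with
potential $\Phi=\phi(|z_1|^2,\dots,|z_n|^2)$. Assume that $e^{\kappa\Phi}$ has
finite rank for some $\kappa\in\RR^*$. After rescaling the coordinates,
$$
\kappa\Phi=\mathrm{const}+\sum_{k=1}^s m_k\log\Bigl(1+\sum_{j\in I_k}\pm|z_j|^2\Bigr),
$$
with $I_k$ and $m_k$ as in Theorem~\ref{th:exp}. In particular, a rotation
invariant K\"ahler-Einstein metric induced by an irreducible bounded symmetric
domain is locally a product of complex hyperbolic metrics.
\end{coro}

\subsection{The role of the torus action}

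\begin{exple}\label{ex:nontoric}
In dimension $6$, consider $\Phi=\log K$, where
$$
K=1+\xi_0+\eta_0+\xi_1\eta_1+\xi_2\eta_2+\xi_1^3\eta_2^3 .
$$
Expanding along the row of $\xi_0$ and the column of $\eta_0$ gives
$$
K^4\det(\Phi_{\xi_i\eta_j})
=\det\begin{pmatrix}K&K_{\eta_j}\\K_{\xi_i}&K_{\xi_i\eta_j}\end{pmatrix}=-1 .
$$
Hence the metric is Einstein. The function $K$ is a sum of five products
$u(\xi)v(\eta)$, and of no fewer. So the metric is induced by $\DP^4$, and it
is not locally isomorphic to $\DP^3$. Removing the last term of $K$ gives a
potential of $\DP^3$ and does not change the curvature at the origin. If the
para-K\"ahler structure were locally homogeneous, it would have the curvature
of $\DP^3$ everywhere, and would be locally isomorphic to $\DP^3$. It is
therefore not locally homogeneous.
\end{exple}

\section{Overview of the proof of Theorem~\ref{th:exp}}

We argue by induction on $n$, the case $n=0$ being trivial. Let $f$ be
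unramified.

\begin{enumerate}
\item[A.] The extreme terms of $\Delta(f)$ are given by the greedy algorithm.
It follows that $f$ is a Laurent polynomial, up to a unit and a linear change
of variables (Section~\ref{sec:newton}).

\item[B.] Let $g_i$ be an irreducible factor of $f$, with Newton polytope
$Q_i$ of dimension $r_i$. We rescale $J(f)$ near $\{g_i=0\}$ and apply the
induction hypothesis to the limit. This shows that $J(f)$ has a pole of order
exactly $r_i+1$ there (Section~\ref{sec:poles}).

\item[C.] For each facet of the Newton polytope of $f$, we compute in two ways
the order of $J(f)$ along the corresponding toric divisor. The comparison
forces equality in the Minkowski-Radon inequality for every $Q_i$
(Section~\ref{sec:equality}).

\item[D.] The equality case gives an explicit formula for $\mu_f$, from which
we recover $f$ (Section~\ref{sec:end}).
\end{enumerate}

\section{First properties of the map $\mu_f$}\label{sec:newton}

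Multiplying $f$ by a unit $ce^a$ translates $\mu_f$ and preserves $J(f)$. A
linear change of the variables $t_i$ multiplies $J(f)$ by a nonzero constant.
Both operations preserve the two conditions of Theorem~\ref{th:exp}, and we
use them freely.

\subsection{Products of linear forms}

\begin{lemma}\label{lem:split}
If $f$ has the form \eqref{eq:split}, then $f$ is unramified. If moreover $f$
is a Laurent polynomial, the image of $\mu_f$ is the complement of the complex
hyperplanes spanned by the facets of its Newton polytope.
\end{lemma}

\begin{proof}
Set $L_k=1+\sum_{j\in I_k}c_je^{b_j}$ and $n_k=\sharp I_k$. Write
$\mu_f=a+\sum_jp_jb_j$. For $j\in I_k$, we have
\begin{equation}\label{eq:inverse}
p_j=\frac{m_kc_je^{b_j}}{L_k},\qquad
m_k-\sum_{i\in I_k}p_i=\frac{m_k}{L_k},\qquad
c_je^{b_j}=\frac{p_j}{m_k-\sum_{i\in I_k}p_i}.
\end{equation}
So the image is defined by the conditions $p_j\neq0$ and $\sum_{i\in
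I_k}p_i\neq m_k$. Differentiating the first formula gives
\begin{equation}\label{eq:Jsplit}
J(f)=c'\,e^{b_1+\cdots+b_n}\prod_kL_k^{-(n_k+1)},\qquad c'\in\CC^*.
\end{equation}
Both assertions follow.
\end{proof}

\subsection{Reduction to Laurent polynomials}

The Cauchy-Binet formula gives (compare \cite{DS})
\begin{equation}\label{eq:CB}
\Delta(f)=\det\begin{pmatrix}f&\partial_jf\\
\partial_if&\partial_i\partial_jf\end{pmatrix}
=\sum_{\sigma}[\sigma]^2\prod_{a\in\sigma}c_ae^a .
\end{equation}
Here $\sigma$ runs over the affine bases of $\CC^n$ contained in $A$, and
$[\sigma]$ is the determinant of the vectors $(1,a)$, for $a\in\sigma$.

Assume that $A$ affinely spans $\CC^n$, and let $\Lambda$ be the subgroup
generated by $A$. Let $w:\Lambda\to\RR$ be a homomorphism which is injective
on $A$. By the greedy algorithm for matroids, there is a unique affine basis
$\sigma_w\subset A$ of minimal total $w$-weight. For $n\geq1$, it contains the
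two points of $A$ of smallest weight. Its term in \eqref{eq:CB} cannot cancel.
In particular,
\begin{equation}\label{eq:nonzero}
\Delta(f)\neq0\iff A\mbox{ affinely spans }\CC^n .
\end{equation}

\begin{lemma}\label{lem:lattice}
Let $f$ be unramified, with $0\in A$. Then $\Lambda$ is generated by a basis
of $\CC^n$.
\end{lemma}

\begin{proof}
The group $\Lambda$ is free of some rank $R$, and it spans $\CC^n$ by
\eqref{eq:nonzero}. It remains to prove that $R\leq n$. Let $P$ be the convex
hull of $A$ in $\Lambda\otimes\RR$. It has dimension $R$.

Write $\Delta(f)h=f^k$. Decomposing $h$ according to the cosets of $\Lambda$
shows that its support lies in $\Lambda$. Hence the Newton polytope of
$\Delta(f)$ is a Minkowski summand of $kP$. Fix a vertex $v$ of $P$, and let
$C$ be the open cone of linear forms whose minimum on $P$ is attained only at
$v$. All the forms in $C$ attain their minimum on this summand at the same
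vertex. So the sum of the elements of $\sigma_w$ is the same for all $w\in C$
which are injective on $A$. Since the basis of minimal weight is unique,
$\sigma_w$ itself does not depend on $w$. We denote it by $\sigma$.

Let $E$ be an edge of $P$ at $v$, and let $a$ be the point of $(A\cap
E)\setminus\{v\}$ closest to $v$. Choose $w\in C$ close to a form whose minimum
is attained exactly on $E$. Then $v$ and $a$ are the two lightest points of
$A$, so both belong to $\sigma$. As $\sharp\sigma=n+1$, there are at most $n$
edges at $v$. Hence $R\leq n$.
\end{proof}

\subsection{The Jacobian along a facet}

Let $f$ be a Laurent polynomial whose Newton polytope $P$ has dimension $n$.
For a facet $F$ of $P$, let $w_F$ be the primitive integral linear form whose
minimum on $P$ is attained on $F$. Let $\ord_F$ be the valuation which sends a
Laurent polynomial to the minimum of $w_F$ on its support. We set
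$$
\ell_F=w_F-\min_Pw_F,\qquad \delta_F=\max_P\ell_F,
$$
and we denote by $h_F$ the smallest positive value of $\ell_F$ on $A$. The
following expansion is of the kind used in \cite{DS} to pass to faces.

\begin{lemma}\label{lem:facet}
We have $\ord_FJ(f)=\ord_F(\ell_F\circ\mu_f)=h_F$. For any other facet $F'$,
we have $\ord_{F'}(\ell_F\circ\mu_f)=0$.
\end{lemma}

\begin{proof}
We have $\ell_F\circ\mu_f=f^{-1}\sum_a\ell_F(a)c_ax^a$. Since $F'$ has a vertex
outside $F$, the two assertions on this function follow.

After a monomial change of variables and multiplication by a unit, we may
assume that $\ord_F$ is the order in $x_n$ and that
$$
f=f_0+x_n^hf_1+O(x_n^{h+1}),\qquad h=h_F,
$$
with $f_0,f_1$ nonzero and independent of $x_n$. In $\Hess\log f$, the block
of the first $n-1$ variables is $\Hess\log f_0+O(x_n^h)$. The mixed entries
are $O(x_n^h)$, and the last entry is $h^2x_n^hf_1/f_0+O(x_n^{h+1})$. Thus
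$$
J(f)=h^2x_n^h\,\frac{f_1}{f_0}\,J(f_0)+O(x_n^{h+1}).
$$
The Newton polytope of $f_0$ is $F$, so $J(f_0)\neq0$ by \eqref{eq:nonzero}.
\end{proof}

\section{The divisor of the Jacobian}\label{sec:poles}

\subsection{The case of an irreducible polynomial}

The next lemma is the classical nondegeneracy of the logarithmic Gauss map.

\begin{lemma}\label{lem:gauss}
Let $g$ be an irreducible Laurent polynomial in $r$ variables, whose Newton
polytope has dimension $r$. Then $g$ does not divide $\Delta(g)$.
\end{lemma}

\begin{proof}
Let $V\subset(\CC^*)^r$ be the zero set of $g$, and let $\tilde V\subset\CC^r$
be its inverse image by the exponential. By \eqref{eq:CB}, the restriction of
$\Delta(g)$ to $\tilde V$ is the bordered Hessian of $g$. It is nonzero if
$r=1$. Let $r\geq2$, and assume that it vanishes identically. Then the Gauss
map of $\tilde V$ has positive dimensional fibers. Near a general point, these
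fibers are open subsets of affine subspaces \cite[\S2]{GH}.

The Zariski closure of the exponential of an affine line is a translate of a
subtorus of positive dimension. Hence a nonempty open subset of $V$, for the
usual topology, is covered by the Zariski closed sets $\{x: xS\subset V\}$,
where $S$ runs over the subtori of positive dimension. There are countably
many such subtori, so one of them stabilizes $V$. Then $g$ is an eigenvector
of this subtorus, and its Newton polytope has dimension less than $r$. This is
a contradiction.
\end{proof}

\subsection{A limit formula}

\begin{prop}\label{prop:pole}
Assume that Theorem~\ref{th:exp} holds in dimension less than $n$. Let $f$ be
an unramified Laurent polynomial in $n$ variables. Let $g$ be an irreducible
factor of $f$, whose Newton polytope has dimension $r$. Then $J(f)$ has a pole
of order exactly $r+1$ along $\{g=0\}$.
\end{prop}

\begin{proof}
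Choose monomial coordinates $(x,y)\in(\CC^*)^r\times(\CC^*)^{n-r}$ such that,
up to a unit, $g$ depends only on $x$. Write $x=e^s$ and $y=e^u$, so that
Hessians are taken in the coordinates $(s,u)$. Expand
$$
f=\sum_{b\in B}g(x)^{\nu_b}f_b(x)\,y^b,\qquad \nu_b\geq1,\quad g\nmid f_b .
$$
The set $B$ affinely spans $\RR^{n-r}$. A maximal cell of the lower convex
hull of the points $(b,\nu_b)$ provides a real affine function
$\nu(b)=c+\langle w,b\rangle$ with the following two properties. The numbers
$\epsilon_b=\nu_b-\nu(b)$ are nonnegative, and the set $B_0=\{b\in
B:\epsilon_b=0\}$ affinely spans $\RR^{n-r}$.

By Lemma~\ref{lem:gauss}, we can fix a smooth point $x^0$ of $\{g=0\}$ at
which $\Delta(g)$ and all the $f_b$ are nonzero. Here $\Delta(g)$ is computed
in $r$ variables. Set
$$
\bar f(z)=\sum_{b\in B_0}f_b(x^0)\,z^b .
$$
Let $x$ run over a sequence tending to $x^0$ with $g(x)\neq0$. Near each of
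its points, choose a branch $\gamma$ of $\log g$, and use it to define the real
powers of $g$. Set $\zeta=u+\gamma w$ and $z=e^\zeta$.

\medskip
\noindent\underline{Claim.} Locally uniformly in $z\in U_{\bar f}$,
\begin{equation}\label{eq:limit}
g^{r+1}J(f)\longrightarrow
\Delta(g)(x^0)\cdot\nu\bigl(\mu_{\bar f}(z)\bigr)^r\cdot J(\bar f)(z).
\end{equation}

Write $f=\sum_be^{\chi_b}$, with $\chi_b=\nu_b\gamma+\log f_b+\langle
b,u\rangle$, and set $p_b=e^{\chi_b}/f$. As quadratic forms,
\begin{equation}\label{eq:cov}
\Hess\log f=\sum_bp_b\Hess\chi_b
+\Bigl[\sum_bp_b\,(d\chi_b)^2-\Bigl(\sum_bp_b\,d\chi_b\Bigr)^2\Bigr].
\end{equation}
Since $e^{\chi_b}=g^{c+\epsilon_b}f_b\,z^b$, the function $g^{-c}f$ tends to
$\bar f(z)$. So $p_b$ tends to $f_b(x^0)z^b/\bar f(z)$ if $b\in B_0$, and to
$0$ otherwise.

Write $\partial_i$ for $\partial/\partial s_i$. We may assume that
$\partial_1g(x^0)\neq0$. We express \eqref{eq:cov} in the coframe
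$$
\omega_1=d\gamma,\qquad \omega_i=g^{-1/2}ds_i\ \ (2\leq i\leq r),\qquad
d\zeta_1,\dots,d\zeta_{n-r}.
$$
We have
$$
g^{-1/2}ds_1=\frac1{\partial_1g}
\Bigl(g^{1/2}\omega_1-\sum_{i\geq2}\partial_ig\;\omega_i\Bigr).
$$
Hence the coefficients of all the forms $g^{-1/2}ds_i$ converge, and those of
$ds_i$ tend to $0$. It follows that $d\log f_b$ and $\Hess\log f_b$ tend to
$0$. It also follows that
$$
\Hess\gamma=-\omega_1^2+\sum_{i,j}\partial_i\partial_jg\,
(g^{-1/2}ds_i)(g^{-1/2}ds_j)
$$
tends to a quadratic form $q$ in $\omega_1,\dots,\omega_r$. As
$\sum_bp_b\nu_b$ tends to $\nu(\mu_{\bar f})$, the first sum in \eqref{eq:cov}
tends to $\nu(\mu_{\bar f})\,q$.

Next,
$$
d\chi_b=c\,\omega_1+\epsilon_b\,\omega_1+\langle b,d\zeta\rangle+d\log f_b .
$$
The common term $c\,\omega_1$ does not contribute to the bracket in
\eqref{eq:cov}, because $\sum_bp_b=1$. Moreover, $p_b$ tends to $0$ whenever
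$\epsilon_b\neq0$. So the bracket tends to $\Hess\log\bar f$, viewed as a form
in the $d\zeta_j$. The limit of \eqref{eq:cov} is therefore block diagonal,
with determinant $\det q\cdot\nu(\mu_{\bar f})^rJ(\bar f)$.

Passing from our coframe to $(ds,du)$ multiplies the determinant of a
quadratic form by $(\partial_1g)^2g^{-(r+1)}$. The same rule, applied in $r$
variables to $\Hess\gamma$, gives $\partial_1g(x^0)^2\det q=\Delta(g)(x^0)$.
The claim is proved.

\medskip

The right hand side of \eqref{eq:limit} is a nonzero rational function.
Indeed, $J(\bar f)\neq0$ by \eqref{eq:nonzero}, and
$\bar f\cdot\nu(\mu_{\bar f})=\sum_{b\in B_0}\nu_bf_b(x^0)z^b$ is nonzero. On a
compact subset of $U_{\bar f}$, the left hand side is eventually holomorphic
and has no zero, since $f$ is unramified. By Hurwitz's theorem, neither
$J(\bar f)$ nor $\nu\circ\mu_{\bar f}$ vanishes on $U_{\bar f}$.

Thus $\bar f$ is unramified, and it has the form \eqref{eq:split} by
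assumption. Suppose that $w\neq0$. The complex hyperplane $\{\nu=0\}$ avoids
the image of $\mu_{\bar f}$. By Lemma~\ref{lem:split}, it is spanned by a facet
of the convex hull of $B_0$. This is impossible, since $\nu\geq1$ on $B_0$.

Hence $w=0$ and $z=y$. Now \eqref{eq:limit} shows that $g^{r+1}J(f)$ has a
finite nonzero limit at a general point of $\{g=0\}$.
\end{proof}

\section{The Newton polytope}

In this section, we complete the induction step. Let $f$ be unramified. By
Lemma~\ref{lem:lattice}, we may assume that $f$ is a Laurent polynomial. Up to
a unit, write $f=\prod_ig_i^{m_i}$, with $g_i$ irreducible and pairwise non
associated. Let $Q_i$ be the Newton polytope of $g_i$, and let $r_i\geq1$ be
its dimension. The Newton polytope of $f$ is $P=\sum_im_iQ_i$.

The function $J(f)$ has neither zeros nor poles on $U_f$. By
Proposition~\ref{prop:pole}, there exist $c\in\CC^*$ and $\alpha\in\ZZ^n$ such
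that
\begin{equation}\label{eq:J}
J(f)=c\,x^\alpha\prod_ig_i^{-(r_i+1)}.
\end{equation}

\subsection{An inequality for centroids}

We need the Minkowski-Radon inequality together with its equality case.

\begin{lemma}\label{lem:centroid}
Let $Q$ be a polytope of dimension $r\geq1$ with centroid $o$, and let $w$ be a
linear form. Then
$$
(r+1)\bigl(w(o)-\min_Qw\bigr)\geq\max_Qw-\min_Qw .
$$
If equality holds and $w$ is not constant on $Q$, then $Q$ is a pyramid whose
base is the face on which $w$ is minimal.
\end{lemma}

\begin{proof}
Let $v$ be a vertex at which $w$ is maximal. Decompose $Q$ into the pyramids
with apex $v$ over the facets $G$ which do not contain $v$. The centroid of
such a pyramid is $(v+r\,o_G)/(r+1)$, where $o_G$ is the centroid of $G$. The
point $o$ is an average of these centroids with positive weights, and
$w(o_G)\geq\min_Qw$. This gives the inequality. In case of equality, $w$ is
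minimal on each $G$. If $w$ is not constant, there is then only one such
facet.
\end{proof}

\subsection{The case of equality}\label{sec:equality}

For a facet $F$ of $P$, set
$$
d_{i,F}=\max_{Q_i}w_F-\min_{Q_i}w_F,\qquad
I_F=\{i:d_{i,F}>0\},\qquad g_F=\prod_{i\in I_F}g_i .
$$
The set $I_F$ is nonempty, because $\sum_im_id_{i,F}=\delta_F>0$.

\begin{prop}\label{prop:equality}
Let $F$ be a facet of $P$.
\begin{enumerate}
\item For $i\in I_F$, the polytope $Q_i$ is a pyramid over the face on which
$w_F$ is minimal. We denote its apex by $v_{i,F}$.
\item Let $\kappa_F$ be the term of $g_F$ with exponent
$v_F=\sum_{i\in I_F}v_{i,F}$. Then
\begin{equation}\label{eq:ell}
\ell_F\circ\mu_f=\delta_F\,\frac{\kappa_F}{g_F}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Set $d_F=\sum_id_{i,F}$. We first show that $h_F\leq d_F$. Choose coordinates
in which $\ord_F$ is the order in $x_n$. For this computation only, multiply
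each $g_i$ by a power of $x_n$ so that $\ord_Fg_i=0$. Then $g_i$ is a
polynomial of degree $d_{i,F}$ in $x_n$, and
$$
\ell_F\circ\mu_f=\sum_{i\in I_F}m_i\frac{\theta_ng_i}{g_i}=\frac{N_F}{g_F}.
$$
Here $N_F$ is a polynomial of degree $d_F$ in $x_n$, and its leading
coefficient is $\delta_F$ times that of $g_F$. By Lemma~\ref{lem:facet}, the
order of $N_F$ in $x_n$ is $h_F$. Hence $h_F\leq d_F$.

On the other hand, Lemma~\ref{lem:facet} and \eqref{eq:J} give
$$
h_F=w_F(\alpha)-\sum_i(r_i+1)\min_{Q_i}w_F .
$$
Let $o_i$ be the centroid of $Q_i$, and set $o=\sum_i(r_i+1)o_i$. By
Lemma~\ref{lem:centroid},
\begin{equation}\label{eq:chain}
w_F(o-\alpha)=\sum_i(r_i+1)\bigl(w_F(o_i)-\min_{Q_i}w_F\bigr)-h_F
\geq d_F-h_F\geq0 .
\end{equation}
This holds for every facet $F$. Since $P$ is bounded, we get $o=\alpha$, and
both inequalities in \eqref{eq:chain} are equalities.

The first equality and Lemma~\ref{lem:centroid} prove (i). In particular, the
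part of $g_F$ of highest degree in $x_n$ is the single term $\kappa_F$. The
second equality says that the order and the degree of $N_F$ in $x_n$ coincide.
So $N_F=\delta_F\kappa_F$, which is (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{th:exp}}\label{sec:end}

\begin{lemma}\label{lem:homothetic}
For each facet $F$, the polytopes $Q_i$ with $i\in I_F$ are positively
homothetic.
\end{lemma}

\begin{proof}
Let $F'$ be another facet. By \eqref{eq:ell} and Lemma~\ref{lem:facet}, we have
$\ord_{F'}\kappa_F=\ord_{F'}g_F$. So $v_F$ minimizes $w_{F'}$ on $\sum_{i\in
I_F}Q_i$. Hence $v_{i,F}$ minimizes $w_{F'}$ on $Q_i$, for each $i\in I_F$.

As a Minkowski summand of $P$, the polytope $Q_i$ is defined by the
inequalities $w_{F'}\geq\min_{Q_i}w_{F'}$, where $F'$ runs over all the facets
of $P$. Therefore
$$
Q_i=v_{i,F}+d_{i,F}\cdot
\{p:\ w_F(p)\geq-1\mbox{ and }w_{F'}(p)\geq0\mbox{ for all }F'\neq F\}.
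$$
The last set does not depend on $i$.
\end{proof}

Divide the indices $i$ into classes $C_1,\dots,C_s$, two indices being in the
same class when their polytopes are positively homothetic. Each $I_F$ is a
union of classes by definition, so it is a single class by
Lemma~\ref{lem:homothetic}. Set
$$
\Fc_k=\{F:I_F=C_k\},\qquad G_k=\prod_{i\in C_k}g_i .
$$
Let $S_k$ be the Newton polytope of $G_k$, and let $V_k$ be the direction of
its affine span. There exist a vector $p_0$ and positive numbers $\rho_k$ such
that
$$
P=p_0+\sum_k\rho_kS_k .
$$

If $F\in\Fc_k$, then $w_F$ vanishes on $V_l$ for $l\neq k$. Suppose that
$\sum_kv_k=0$ with $v_k\in V_k$. Then every $w_F$ vanishes on every $v_k$, so
all the $v_k$ are zero. Hence $\RR^n=\bigoplus_kV_k$, and $P$ is the product of
the polytopes $\rho_kS_k$. The set $\Fc_k$ is thus in bijection with the set of
facets of $S_k$.

By Proposition~\ref{prop:equality}, the facet of $S_k$ corresponding to $F$
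contains all the vertices of $S_k$ except $v_F$. Since each vertex is omitted
by some facet, the vertices are affinely independent. So $S_k$ is the simplex
with vertices $v_F$, for $F\in\Fc_k$. The functions $\ell_F/\delta_F$ are the
barycentric coordinates on the $k$-th factor of $P$. In other words, for all
$p\in\CC^n$,
$$
\sum_{F\in\Fc_k}\frac{\ell_F(p)}{\delta_F}=1,\qquad
p=p_0+\sum_k\rho_k\sum_{F\in\Fc_k}\frac{\ell_F(p)}{\delta_F}\,v_F .
$$

We apply these identities to $p=\mu_f$ and use \eqref{eq:ell}. The first one
gives $G_k=\sum_{F\in\Fc_k}\kappa_F$. The second one then becomes
$\mu_f=p_0+\sum_k\rho_k\mu_{G_k}$. Comparing residues along $\{g_i=0\}$, we
find $m_i=\rho_k$ for $i\in C_k$. Hence $\rho_k$ is an integer and
$f=\prod_kG_k^{\rho_k}$. The support of $G_k$ is the set of vertices of $S_k$,
and the spaces $V_k$ are in direct sum. So $f$ has the form \eqref{eq:split}.
The converse is Lemma~\ref{lem:split}. \qed

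\section{The proofs of Theorem~\ref{th:main} and of the corollaries}
\label{sec:proofs}

We write $\xi\eta=(\xi_1\eta_1,\dots,\xi_n\eta_n)$.

\begin{lemma}\label{lem:poly}
Let $f$ be a smooth function near $0\in\RR^n$. Assume that $f(\xi\eta)$ is a
finite sum $\sum_ku_k(\xi)v_k(\eta)$, with $u_k,v_k$ smooth. Then $f$ is a
polynomial near $0$.
\end{lemma}

\begin{proof}
Apply the powers of $\eta_i\partial_{\eta_i}$, and then fix $\eta$ with nonzero
coordinates. The functions $\xi\mapsto(\theta_i^jf)(\xi\eta)$ all lie in the
span of the $u_k$. So $q_i(\theta_i)f=0$ on a box around $0$, for some nonzero
polynomial $q_i$.

In one variable, the Taylor series at $0$ of a smooth solution of
$q(\theta)h=0$ involves only the $x^j$ with $q(j)=0$. Subtracting this
polynomial leaves a solution which is flat at $0$. As a function of $\log|x|$,
on each side of $0$, it solves a linear equation with constant coefficients and
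decays faster than any exponential. Hence it is zero. It follows that $f$ is a
polynomial of bounded degree in each variable separately, and so a polynomial.
\end{proof}

\begin{lemma}\label{lem:MA}
Let $f$ be a real polynomial with $f(0)=1$. Assume that, near $0$,
$$
J(f)=c\,x_1\cdots x_n\,f^{-\lambda},\qquad c\in\RR^*,\ \lambda\in\RR .
$$
Then $f=\prod_k(1+\sum_{j\in I_k}c_jx_j)^{m_k}$, where $I_k$ and $m_k$ are as
in Theorem~\ref{th:exp}, $c_j\in\RR^*$ and $\lambda m_k=\sharp I_k+1$.
\end{lemma}

\begin{proof}
The identity of rational forms $d\log J(f)=\sum_idx_i/x_i-\lambda\,df/f$ shows
that $J(f)$ has no zero on $U_f$. By Theorem~\ref{th:exp}, $f$ has the form
\eqref{eq:split}. Factoring a suitable term out of each bracket, we can take
for $a$ any vertex of the Newton polytope. We take $a=0$. The $b_j$ are then
the first points of the support on the edges at $0$.

The coefficient of $x_1\cdots x_n$ in $J(f)$ is the product of the
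coefficients of the $x_j$ in $f$. So these coefficients are nonzero, and the
$b_j$ are the vectors of the standard basis. The coefficient of $x_j$ is
$m_kc_j$, hence $c_j$ is real. The last assertion follows from
\eqref{eq:Jsplit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Normalize $\phi(0)=0$ and set $x=\xi\eta$. We have
$$
\det(\Phi_{\xi_i\eta_j})
=\det(\delta_{ij}\phi_{x_i}+x_j\phi_{x_ix_j})
=\frac{\det(\theta_i\theta_j\phi)}{x_1\cdots x_n}.
$$
By \eqref{eq:einstein}, the function $\log|\det(\Phi_{\xi_i\eta_j})|+\lambda\Phi$
is the sum of a function of $\xi$ and a function of $\eta$. It depends only on
$x$, so it is constant on $\{\xi=0\}$ and on $\{\eta=0\}$. It is therefore
constant, and
\begin{equation}\label{eq:MA}
\det(\theta_i\theta_j\phi)=c\,x_1\cdots x_n\,e^{-\lambda\phi},\qquad c\in\RR^*.
\end{equation}

Assume that $g$ is induced by $\DP^N$. Then $e^\Phi$ is a sum of $N+1$ products
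$u(\xi)v(\eta)$, and $f=e^\phi$ is a polynomial by Lemma~\ref{lem:poly}. Apply
Lemma~\ref{lem:MA} and take $c_j\xi_j$ as a new coordinate. We obtain
$$
\Phi=\sum_km_k\log\Bigl(1+\sum_{j\in I_k}\xi_j\eta_j\Bigr),
\qquad \lambda m_k=n_k+1,
$$
where $n_k=\sharp I_k$. Conversely, for such a potential, write
$e^\Phi=1+\sum_{a\neq0}c_a\xi^a\eta^a$. The functions $u_a=c_a\xi^a$ and
$v_a=\eta^a$ define a para-K\"ahler immersion. The matrix of coefficients of
$e^\Phi$ is diagonal of rank $\prod_k\binom{n_k+m_k}{n_k}$, which gives the
least value of $N$. This proves (i).

Assume now that $g$ is induced by $\DD^N$. By Lemma~\ref{lem:poly}, $\phi$ is a
nonconstant polynomial, and \eqref{eq:MA} forces $\lambda=0$. By the
Cauchy-Binet formula, $\det(\theta_i\theta_j\phi)$ is a sum of nonzero
monomials, indexed by the bases of $\RR^n$ contained in the support of $\phi$.
For a generic weight close to the total degree, there is a unique basis of
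maximal weight, and it contains an exponent of degree $\deg\phi$. Its monomial
does not cancel, and has degree at least $\deg\phi+n-1$. By \eqref{eq:MA},
$\deg\phi=1$, and $g$ is flat. The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jac}]
By Theorem~\ref{th:exp}, $f$ has the form \eqref{eq:split}. The differences of
its exponents generate the same group as the $b_j$. So the $b_j$ form a basis
of $\ZZ^n$. Lemma~\ref{lem:split} gives the image of $\mu_f$, and
\eqref{eq:inverse} gives its inverse.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kahler}]
Normalize $\phi(0)=0$. The function $e^{\kappa\Phi}$ is real analytic, and its
matrix of Taylor coefficients in $(z,\bar z)$ is diagonal of finite rank. Hence
$f=e^{\kappa\phi}$ is a polynomial. The derivation of \eqref{eq:MA} applies
with $(z,\bar z)$, regarded as independent variables, in place of
$(\xi,\eta)$. Lemma~\ref{lem:MA} gives the first assertion.

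An invariant K\"ahler metric on an irreducible bounded symmetric domain has a
potential which is a negative multiple of the logarithm of a Hermitian
polynomial, the generic norm. So an induced metric satisfies our hypothesis
with $\kappa<0$. As it is positive definite, all the signs $\pm$ are negative.
\end{proof}

\begin{thebibliography}{MSb}

\bibitem[ALZ]{ALZ}
C.~Arezzo, A.~Loi and F.~Zuddas,
\emph{On homothetic balanced metrics}, arXiv:1105.5315.

\bibitem[CL]{CL}
M.~Caib\u ar and A.~Loi,
\emph{Projectively induced K\"ahler-Einstein surfaces}, arXiv:2609.22832.

\bibitem[Cal]{Cal}
E.~Calabi, \emph{Isometric imbedding of complex manifolds},
Ann. of Math. 58 (1953), 1--23.

\bibitem[Che]{Che}
S.-S.~Chern, \emph{Einstein hypersurfaces in a K\"ahlerian manifold of constant
holomorphic curvature}, J. Differential Geom. 1 (1967), 21--31.

\bibitem[DS]{DS}
A.~J.~Di~Scala and M.~Sombra,
\emph{K\"ahler-Einstein toric submanifolds of the projective space}, preprint.

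\bibitem[GH]{GH}
P.~Griffiths and J.~Harris,
\emph{Algebraic geometry and local differential geometry},
Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 355--452.

\bibitem[Hua]{Hua}
Huang, classification of compact toric projectively induced K\"ahler-Einstein
manifolds, Theorem~B of reference 19 in \cite{Lee}; quoted from
\cite[\S1.3]{Lee}.

\bibitem[Lee]{Lee}
C.-H.~Lee, \emph{Projectively induced K\"ahler-Einstein metrics on compact
threefolds}, arXiv:2612.40889.

\bibitem[MSa]{MS:toric}
G.~Manno and F.~Salis, classification of torus invariant projectively induced
K\"ahler-Einstein metrics in dimension at most six, Theorem~1.1 of reference 29
in \cite{Lee}; quoted from \cite[\S1.3]{Lee}.

\bibitem[MSb]{MS:para}
G.~Manno and F.~Salis, \emph{Toric para-K\"ahler-Einstein manifolds immersed in
para-K\"ahler space forms}, preprint.

\bibitem[MY]{MY}
G.~Meng and L.~Yang, \emph{A five-variable counterexample to the Hessian
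conjecture, and the low-dimensional status of the Jacobian and Hessian
conjectures}, arXiv:2607.22198.

\bibitem[Sal]{Sal}
F.~Salis, \emph{A local symmetry forces positivity for projectively induced
K\"ahler-Einstein metrics}, arXiv:2611.27345.

\end{thebibliography}

\end{document}
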